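# Sasaki–Einstein 5-manifolds from the flat metric on $\mathbb C^3$: a short proof of the Boyer–Nakamaye theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize every manifold in Boyer and Nakamaye's existence theorem as the link of a cyclic cover of $\mathbb C^3$. A flat cone metric on $\mathbb C^3$ gives a Moser–Trudinger inequality, and Hölder's inequality transfers it to the cover. This yields all the Sasaki–Einstein metrics from one inequality on the weights, without multiplicity estimates or K-stability.

## 1. Introduction

Let $M_\infty=S^2\times S^3$, and let $M_m$ be the closed simply connected spin 5-manifold with $H_2=(\mathbb Z/m)^2$. Write $nM$ for an $n$-fold connected sum. We prove Theorem A of [BN].

**Theorem 1** (Boyer–Nakamaye).

1. *The manifolds $2M_2,\ 3M_2,\ 5M_2,\ 6M_2,\ 7M_2$ admit Sasaki–Einstein metrics.*
2. *So do the manifolds*
$$\begin{gathered}
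M_\infty\#M_m\ (3\le m\le7),\qquad M_\infty\#2M_3,\qquad M_\infty\#3M_3,\\
2M_\infty\#M_m\ (2\le m\le5),\qquad 3M_\infty\#M_m\ (2\le m\le 4),\\
4M_\infty\#M_2,\quad 4M_\infty\#M_3,\quad 4M_\infty\#2M_2,\quad 5M_\infty\#M_2,\quad 5M_\infty\#2M_2,\quad 6M_\infty\#M_2 .
\end{gathered}$$
3. *Each of $2M_3$, $M_\infty\#M_3$, $M_\infty\#2M_3$ and $3M_\infty\#M_3$ admits a countable infinity of Sasaki–Seifert structures, each having a Sasaki–Einstein metric.*

Throughout, $f(z_1,\dots,z_4)$ is a weighted homogeneous polynomial of degree $d$ with an isolated singularity at $0$. Its weights $w_1,\dots,w_4$ are positive integers with greatest common divisor $1$. Put
$$Y=\{f=0\},\qquad L=Y\cap S^7,\qquad Z=(Y\setminus0)/\mathbb C^*,\qquad I=\sum w_i-d,\qquad w=\min w_i .$$
We always assume $I>0$, so that $Z$ is a Fano orbifold. The fibration $L\to Z$ gives the link $L$ its natural Sasaki–Seifert structure.

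**Theorem 2.** *Let $f=z_1^{q_1}+\dots+z_r^{q_r}+g(z_{r+1},\dots,z_4)$ with $r\ge1$ and all $q_j\ge2$. Put $\kappa=\sum_j 1/(q_j-1)$. If*
$$I<3w\,\frac{\kappa}{1+\kappa},$$
*then the natural Sasaki–Seifert structure of $L$ has a Sasaki–Einstein metric. In particular, this holds if $q_1I<3w$, or if $r\ge2$ and $q_1I\le 3w$.*

### Previous work

The proof in [BN] uses the multiplier ideal theorem of Demailly and Kollár [DK], a multiplicity estimate in three cases, and a search through ten normal forms of polynomials. I know of no other proof of the whole theorem.

Parts of it follow from later work using K-stability. Park and Won [PW] treated all $nM_2$, and Jeong, Kim, Park and Won [JKPW] all $2M_\infty\#nM_2$, by detailed estimates of $\delta$-invariants. Liu, Sano and Tasin [LST] gave a sharp criterion for Brieskorn–Pham links. A related $\delta$-invariant bound of Sano and Tasin [ST] gives the condition $q_1I<3$ for well-formed hypersurfaces. Those hypersurfaces have torsion-free links, so they do not occur here.

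### What is new

Applying Hölder's inequality to a Galois cover of a Kähler–Einstein base is an idea of Arezzo, Ghigi and Pirola [AGP], developed in [GK] and [BBEGZ, §8]. Our base is a weighted projective plane, which is generally not Kähler–Einstein. The new point is that a flat cone metric still supplies the needed inequality, with exponent $3w$. This has three consequences.

- No singularity of a divisor has to be estimated.
- When $z_1$ has the largest weight, the best condition in [BN, Lemma 2.3] reads $2q_1I<3w$. Theorem 2 gains a factor of two. As a result, two shapes of polynomial suffice for all of Theorem 1. Part (1) becomes a single line, which also recovers the existence theorem of [PW] for every $nM_2$.
- We supply two cases missing from the tables in the arXiv version of [BN]. No link is listed there for $4M_\infty\#M_2$, and the series listed for $2M_3$ repeats the one for $M_\infty\#2M_3$. Our links for these cases (rows 8 and 17 below) do not satisfy the hypotheses of [BN, Lemma 2.3].

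The analytic inputs are the two general facts about the Ding functional in §2. The topological inputs are the standard formulas for the homology of a link.

## 2. Two standard facts

Let $X$ be either $Y$ or $\mathbb C^3$, with a $\mathbb C^*$-action of positive integer weights. A *potential* on $X$ is a continuous plurisubharmonic function $u$ on $X\setminus0$ such that
$$u(\lambda\cdot x)=u(x)+\log|\lambda|^2 .$$
Equivalently, it is a continuous semipositive metric on $\mathcal O(1)$ over the surface $(X\setminus0)/\mathbb C^*$.

Fix a reference potential $u_*$. The Monge–Ampère energy is
$$E(u)=\frac{1}{3\int (dd^cu_*)^2}\sum_{k=0}^2\int (u-u_*)\,(dd^cu)^k\wedge(dd^cu_*)^{2-k},$$
with integrals over that surface. It satisfies $E(u+c)=E(u)+c$, and changing $u_*$ changes $E$ by a constant. If $\pi:Y\to\mathbb C^3$ is finite and equivariant, then
$$E(v\circ\pi)=E(v)+\text{const}. \tag{1}$$
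Indeed, with the pulled-back reference potential, the degree of the induced map of surfaces cancels.

Call $u$ *normalized* if $E(u)=0$. Let $dV$ be any smooth volume form on $X\setminus0$. We say that a family of potentials satisfies $\mathrm{MT}(\gamma)$, the Moser–Trudinger inequality with exponent $\gamma$, if
$$\sup_u\int_K e^{-\gamma u}\,dV<\infty\qquad\text{for every compact }K\subset X\setminus 0 .$$

**Fact A** (coercivity implies existence). *Let $G$ be a finite group of diagonal automorphisms of $Y$. If the normalized $G$-invariant potentials satisfy $\mathrm{MT}(\gamma)$ for some $\gamma>I$, then $Z$ has an orbifold Kähler–Einstein metric. Hence the natural Sasaki–Seifert structure of $L$ has a Sasaki–Einstein metric.*

This is the criterion of Ding and Tian [DT]. See [GK, §5] for orbifolds with a group action, and [BG, Ch. 11] for the passage to $L$.

The hypothesis is often stated as coercivity of the Ding functional. For normalized $u$ this reads $-\log\int_Le^{-Iu}\ge\varepsilon\sup_Lu-C$. It follows by Hölder interpolation between $\mathrm{MT}(\gamma)$ and the Skoda–Tian bound $\int_Le^{-\alpha u}\le Ce^{-\alpha\sup_Lu}$, which always holds for small $\alpha>0$. Compare [BBEGZ, Prop. 4.11].

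Now give $\mathbb C^3$ weights $a_1,a_2,a_3$, and let $P=\mathbb P(a_1,a_2,a_3)$. For rational $\beta_i\in(0,1]$, put
$$\gamma=\sum\beta_ia_i,\qquad \mu=\prod|x_i|^{2\beta_i-2}\cdot(\text{Lebesgue measure}).$$
For every potential $u$, the measure $e^{-\gamma u}\mu$ is $\mathbb C^*$-invariant. Dividing by Haar measure on $\mathbb C^*$ gives a finite measure $\mu_u$ on $P$.

**Fact B** (a Kähler–Einstein metric minimizes the Ding functional). *If $(dd^cu_0)^2$ is a constant multiple of $\mu_{u_0}$, then $u_0$ maximizes $e^{\gamma E(u)}\mu_u(P)$ among all potentials.*

This consequence of Berndtsson's convexity theorem is [BBEGZ, Thm. 4.8], applied to the toric log Fano pair $\bigl(P,\sum(1-\beta_i/n_i)H_i\bigr)$. Here $H_i=\{x_i=0\}$, and $n_i$ is the ramification index of the orbifold $P$ along $H_i$. In the terminology of that paper, $\gamma u$ is a metric on the log anticanonical bundle and $\mu_u$ is its adapted measure.

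## 3. Proof of Theorem 2

**Lemma 3.** *If $w$ is a positive integer with $w\le\min a_i$, then the normalized potentials on $\mathbb C^3$ satisfy $\mathrm{MT}(3w)$.*

*Proof.* Take $\beta_i=w/a_i$, so that $\gamma=3w$, and consider the potential
$$u_0=\frac1w\log\sum_i|x_i|^{2\beta_i}.$$
Use the local coordinates $\zeta_i=x_i^{\beta_i}$ on $(\mathbb C^*)^3$. In these coordinates $u_0=\frac1w\log|\zeta|^2$, the measure $\mu$ is a constant multiple of Lebesgue measure, and the action is scalar multiplication by $\lambda^w$. So the equation in Fact B is the Kähler–Einstein equation for the Fubini–Study metric on $\mathbb P^2$. It therefore holds off the lines $H_i$. Since $u_0$ is continuous, neither side charges these lines, and the equation holds on $P$.

By Fact B, $\mu_u(P)$ is bounded for normalized $u$. On a compact set $K\subset\mathbb C^3\setminus0$, the density of $\mu$ is bounded below by a positive constant, because $\beta_i\le1$. The orbits meet $K$ in sets of bounded Haar measure. Hence $\int_Ke^{-3wu}\,dV\le C_K\,\mu_u(P)$. ∎

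*Proof of Theorem 2.* Let $G=\prod_j\mathbb Z/q_j$ act on $z_1,\dots,z_r$ by roots of unity. Fix a compact set $K\subset Y\setminus0$, and let $u$ be a normalized $G$-invariant potential.

For $j\le r$, let $\pi_j:Y\to\mathbb C^3$ forget $z_j$. This map is the quotient by $\mathbb Z/q_j$, and $\pi_j^{-1}(0)=\{0\}$. Thus $u=v_j\circ\pi_j$ for a potential $v_j$ on $\mathbb C^3$. By (1), $E(v_j)$ does not depend on $u$.

With respect to the nowhere vanishing residue 3-form on $Y\setminus0$, the Jacobian of $\pi_j$ is $\pm\partial f/\partial z_j=\pm q_jz_j^{q_j-1}$. Apply Lemma 3 to $v_j$, change variables, and sum over $j$. This gives
$$\int_Ke^{-3wu}\rho\,dV\le C,\qquad\text{where }\rho=\sum_{j\le r}|z_j|^{2(q_j-1)}, \tag{2}$$
with $C$ independent of $u$.

Next, $\rho^{-s}$ is integrable on $K$ for $0<s<\kappa$. At a zero of $\rho$, the nonzero differential $df$ involves only the $dz_i$ with $i>r$. So $z_1,\dots,z_r$ are part of a local coordinate system on $Y$ there. The arithmetic–geometric mean inequality, with weights $1/(\kappa(q_j-1))$, gives $\rho\ge\prod_{j\le r}|z_j|^{2/\kappa}$. The integrability follows.

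Put $\theta=s/(1+s)$. Hölder's inequality and (2) give
$$\int_Ke^{-3w\theta u}\,dV\le\Big(\int_Ke^{-3wu}\rho\,dV\Big)^{\theta}\Big(\int_K\rho^{-s}\,dV\Big)^{1-\theta}\le C'.$$
For $s$ close to $\kappa$ we have $3w\theta>I$, so Fact A applies.

Finally, $\kappa/(1+\kappa)\ge1/q_1$, with strict inequality when $r\ge2$. This proves the last assertion. ∎

## 4. Proof of Theorem 1

### Identifying a link

The link $L$ is simply connected and stably parallelizable [M], hence spin. By Smale [S], it is determined by $H_2(L,\mathbb Z)$.

**Torsion.** Let $m_i=\gcd(w_j:j\ne i)$, and let $g_i$ be the number of monomials of degree $w_i-I$. Then
$$\operatorname{Tors}H_2(L,\mathbb Z)=\bigoplus_i(\mathbb Z/m_i)^{2g_i}. \tag{3}$$
This restates Kollár's formula [K, Thm. 5.7], by which each curve in $Z$ of genus $g$ with generic isotropy of order $m>1$ contributes $(\mathbb Z/m)^{2g}$.

To see this, note that such a curve is either a coordinate line, which is rational, or lies in exactly one hyperplane $z_i=0$ and has $m=m_i$. If $m_i>1$, then $f$ is a polynomial in $z_i^{m_i}$, so $f|_{z_i=0}$ defines a quasi-smooth weighted plane curve. Its genus is the number of monomials of degree $d-\sum_{j\ne i}w_j=w_i-I$ [D, §3].

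**Rank.** Write $d/w_i=A_i/B_i$ in lowest terms. Let $\Lambda_n\in\mathbb Q[\mathbb C^*]$ be the formal sum of the $n$-th roots of unity. By Milnor and Orlik [MO], $b_2(L)$ is the coefficient of the identity in $\prod_i(\Lambda_{A_i}/B_i-1)$.

### The main family

All our examples except one series have the form
$$f=t^q+y^p+x^a+xz^c,\qquad q,p,a,c\ge2. \tag{4}$$
The singularity is isolated, since $xz^{c-1}=ax^{a-1}+z^c=0$ forces $x=z=0$.

Put $e=\gcd(a-1,c)$. The ratios $d/w_i$ are $q$, $p$, $a$ and $ac/(a-1)$. Since $\Lambda_a\Lambda_{ac/e}=a\Lambda_{ac/e}$, the last two Milnor–Orlik factors have product $e\Lambda_{ac/e}-\Lambda_a+1$. Therefore
$$b_2(L)=e\,N(ac/e)-N(a)+N(1), \tag{5}$$
where $N(n)$ counts the pairs $(\xi,\eta)$ with $\xi,\eta\ne1$ and $\xi^q=\eta^p=(\xi\eta)^n=1$. For $q=2$,
$$N(n)=\begin{cases}\gcd(p,n)-1& n\text{ even},\\ \gcd(p,n)& n\text{ odd and }p\text{ even},\\ 0& n\text{ and }p\text{ odd}.\end{cases}$$

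In the table, $q=2$ except in row 8. There $q=3$, with $N(6)=2$ and $N(3)=N(1)=0$. The degree $d$ is $q$ times the first weight, and the parameters satisfy $n,k\ge1$ and $m\ge2$.

In each row exactly one $m_i$ exceeds $1$, and the corresponding weight $w_i$ is underlined. The last column then follows from (3) and (5).

| | $(p,a,c)$ | weights of $t,y,x,z$ | $I$ | $b_2$ | $m_i$ | monomials of degree $w_i-I$ | $L$ |
|---|---|---|---|---|---|---|---|
| 1 | $(2n+1,2n+1,2)$ | $\underline{2n+1},2,2,2n$ | $3$ | $0$ | $2$ | $x^jy^{n-1-j}$, $0\le j<n$ | $nM_2$ |
| 2 | $(4,4,m)$, $3\nmid m$ | $2m,m,m,\underline3$ | $3$ | $3-3+1$ | $m$ | $1$ | $M_\infty\#M_m$ |
| 3 | $(4,8,6)$ | $24,12,6,\underline7$ | $1$ | $3-3+1$ | $6$ | $x$ | $M_\infty\#M_6$ |
| 4 | $(8,8,3)$ | $12,3,3,\underline7$ | $1$ | $7-7+1$ | $3$ | $x^2,xy,y^2$ | $M_\infty\#3M_3$ |
| 5 | $(2m,3,4)$, $3\nmid m$ | $3m,\underline3,2m,m$ | $3$ | $2-1+1$ | $m$ | $1$ | $2M_\infty\#M_m$ |
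| 6 | $(6,7,4)$ | $21,\underline7,6,9$ | $1$ | $2-1+1$ | $3$ | $x$ | $2M_\infty\#M_3$ |
| 7 | $(2m,10,3)$, $m\le4$ | $5m,\underline5,m,3m$ | $5-m$ | $3-1+1$ | $m$ | $x$ | $3M_\infty\#M_m$ |
| 8 | $(4,3,4)$, $q=3$ | $4,\underline3,4,2$ | $1$ | $4-0+0$ | $2$ | $z$ | $4M_\infty\#M_2$ |
| 9 | $(9,3,4)$ | $9,\underline2,6,3$ | $2$ | $4-0+0$ | $3$ | $1$ | $4M_\infty\#M_3$ |
| 10 | $(4,5,8)$ | $10,\underline5,4,2$ | $1$ | $4-1+1$ | $2$ | $x,z^2$ | $4M_\infty\#2M_2$ |
| 11 | $(8,4,4)$ | $8,2,4,\underline3$ | $1$ | $7-3+1$ | $2$ | $y$ | $5M_\infty\#M_2$ |
| 12 | $(4,6,5)$ | $6,\underline3,2,2$ | $1$ | $5-1+1$ | $2$ | $x,z$ | $5M_\infty\#2M_2$ |
| 13 | $(8,3,8)$ | $12,\underline3,8,2$ | $1$ | $6-1+1$ | $2$ | $z$ | $6M_\infty\#M_2$ |
| 14 | $(6,3k,3)$, $k$ odd | $9k,3k,6,\underline{6k-2}$ | $4$ | $3-3+1$ | $3$ | $x^{k-1}$ | $M_\infty\#M_3$ |
| 15 | $(6,6k,3)$ | $9k,3k,3,\underline{6k-1}$ | $2$ | $5-5+1$ | $3$ | $x^{2k-1},x^{k-1}y$ | $M_\infty\#2M_3$ |
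| 16 | $(6,6k-2,3)$ | $9k-3,\underline{3k-1},3,6k-3$ | $2$ | $3-1+1$ | $3$ | $x^{k-1}$ | $3M_\infty\#M_3$ |
| 17 | see (6) | $\underline{6k-1},3k,3,9k-3$ | $2$ | $0$ | $3$ | $x^{2k-1},x^{k-1}y$ | $2M_3$ |

### The remaining series

Row 17 is the link of
$$f=t^3+zy^3+xz^2+x^{6k-1},\qquad d=18k-3. \tag{6}$$
At a critical point,
$$t=zy^2=y^3+2xz=z^2+(6k-1)x^{6k-2}=0.$$
Either of $z=0$ and $y=0$ then forces all coordinates to vanish, so the singularity is isolated.

The cube roots of unity in $\mathbb C^*$ fix $y,x,z$ and rotate $t$. Hence the variety underlying $Z$ is the weighted plane $\mathbb P(3k,3,9k-3)$. The rational Gysin sequence gives $b_2(L)=b_2(Z)-1=0$, and (3) gives $L=2M_3$.

### The metrics

In rows 1–13, 15 and 16 we have $qI\le6\le3w$. In row 14 we have $qI=8<9\le3w$. So Theorem 2 applies to all these rows with $r=2$. In row 17 we have $3I=6<9=3w$, so it applies with $r=1$. Every link in the table therefore has a Sasaki–Einstein metric in its natural Sasaki–Seifert structure.

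Row 1 proves part (1), and rows 2–15 contain every manifold in part (2).

In rows 14–17, the point $(t,y,x,z)=(0,0,0,1)$ lies on $L$. The order of its isotropy group is the weight of $z$, which tends to infinity with $k$. The largest order of an isotropy group is a finite invariant of a Sasaki–Seifert structure. So each of these four rows gives infinitely many inequivalent structures on one manifold. This proves part (3). ∎
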